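\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Harm}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title[A homotopy formula for central foliations]
{A homotopy formula for transverse K\"ahler central foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{transverse K\"ahler structure, central foliation, basic cohomology, Dolbeault model, mixed Hodge structure}
\subjclass[2020]{Primary 32Q55; Secondary 53C12, 55P62, 58A14}

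\begin{document}

\begin{abstract}
Ishida and Kasuya constructed finite-dimensional de Rham and Dolbeault models for compact complex manifolds with a transverse K\"ahler structure on a central foliation. We give a short proof of their theorem. One explicit homotopy shows that a certain algebra of forms is quasi-isomorphic both to the algebra of all forms and to the model. The only results used are the Hodge theorem for elliptic operators and the local K\"ahler identities. We also deduce their theorem on mixed Hodge structures.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J)$ be a compact connected complex manifold, and let $\mathfrak t$ be the Lie algebra of a maximal compact torus $T$ in its automorphism group. A complex subspace $\h\subset\mathfrak t\cap J\mathfrak t$ generates a subgroup $H\subset T$, which need not be closed. It acts locally freely \cite[Proposition 3.3]{I}, and its orbits form the \emph{central foliation} $\F_H$ of Ishida and Kasuya \cite{IK}. We view the elements of $\h$ as vector fields. A form is \emph{horizontal} if $i_X$ kills it for all $X\in\h$, and \emph{basic} if it is also $H$-invariant. A \emph{transverse K\"ahler structure} is a closed real basic $(1,1)$-form $\omega$ that is positive definite on $TM/T\F_H$. Examples occur on holomorphic principal torus bundles over compact K\"ahler manifolds, on Vaisman manifolds and on LVM manifolds.

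Write $H^*_B(M)$ and $H^{*,*}_B(M)$ for the real de Rham cohomology and the Dolbeault cohomology of basic forms, and $[\,\cdot\,]_B$ for a class in either.

\begin{defi}
\begin{itemize}
\item A \emph{model} of $M$ is a differential graded algebra (DGA) joined to the real de Rham algebra by a chain of quasi-isomorphisms. A \emph{Dolbeault model} is a differential bigraded algebra joined in the same way to the Dolbeault algebra.
\item A \emph{connection} is a $J$-stable space $W$ of real $H$-invariant $1$-forms such that the functions $w(X)$, for $w\in W$ and $X\in\h$, are constant and define a perfect pairing $W\times\h\to\R$. We write $W_\C=W\otimes\C=W^{1,0}\oplus W^{0,1}$.
\end{itemize}
\end{defi}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{IK} (Theorems 1.2 and 4.13 there).

\begin{thm}[Ishida--Kasuya; see also Theorem \ref{thm:roof}]\label{thm:main}
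Suppose that a central foliation $\F_H$ of complex dimension $k$ on $M$ has a transverse K\"ahler structure. Then connections exist, they have real dimension $2k$, and the following hold for every connection $W$.
\begin{enumerate}
\item The algebra $A^*=H^*_B(M)\otimes\ext W$ is a model of $M$. Its differential is zero on $H^*_B(M)$ and sends $w\in W$ to $[dw]_B\in H^2_B(M)$.
\item The algebra $B^{*,*}=H^{*,*}_B(M)\otimes\ext(W^{1,0}\oplus W^{0,1})$ is a Dolbeault model of $M$. Its differential is zero on $H^{*,*}_B(M)$ and sends $w$ to $[\bar\partial w]_B$, which lies in $H^{1,1}_B(M)$ for $w\in W^{1,0}$ and in $H^{0,2}_B(M)$ for $w\in W^{0,1}$.
\end{enumerate}
\end{thm}

For $k=0$ this is the formality \cite{DGMS} and Dolbeault formality \cite{NT} of compact K\"ahler manifolds. Tanr\'e \cite{Ta} obtained the Dolbeault model for principal torus bundles.

The proof in \cite{IK} has three stages. First, all forms are compared with invariant forms by averaging. For $\bar\partial$ this requires the closure of $H$ to act trivially on Dolbeault cohomology, which is deduced from a theorem of Lescure \cite{Le}; Klemyatin \cite{Kl} later gave another proof. Second, the foliation is shown to be homologically oriented, so that El Kacimi-Alaoui's theory \cite{EKA} yields the basic $\partial\bar\partial$-lemma, and hence the formality of the basic complexes. Third, formality is carried through a Hirsch extension, using a spectral sequence and the classification of such extensions. The de Rham models in \cite{CNMY} are obtained along similar lines.

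We replace these stages by one formula. All forms on $M$ make up the algebra $E\otimes\ext W_\C$, where $E$ is the algebra of horizontal forms. For $\delta=d$ and for $\delta=\bar\partial$ we write down an operator $S$ with
\[
\delta S+S\delta=\Box\otimes1+N ,
\]
where $\Box$ is elliptic on $E$ and $N$ lowers the degree in $W$. The left side is zero in cohomology, and the right side is invertible wherever $\Box$ is. This kills the two complexes that separate the algebra of all forms from the model. There is no comparison with invariant forms, no group action on cohomology, no appeal to transversely elliptic theory, and no spectral sequence or lemma on Hirsch extensions. The resulting chain has two arrows, an inclusion and a surjection.

Several ingredients are known. The kernel of $d^c$ or $\partial$ is the intermediate algebra of \cite{DGMS,NT}, and its tensor product with $\ext W$ appears, with a modified differential, in \cite[Proposition 4.11]{IK}. Adding a leafwise term to make the transverse Laplacian elliptic goes back to El Kacimi-Alaoui and Hector \cite{EH}. For $\delta=d$, our $\Box$ is essentially the operator used to study basic cohomology in \cite{GNT}, \cite[Section 5]{OV} and \cite{Ba}, and Lemmas \ref{lem:adjoint} and \ref{lem:hodge} follow that approach. Lemma \ref{lem:normal} is the familiar choice of a connection with harmonic curvature. What is new, to our knowledge, is the homotopy formula on the full de Rham and Dolbeault complexes and its use in place of the three stages.

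\begin{defi}[\cite{IK}]
The foliation $\F_H$ is \emph{fundamental} if each class $[dw]_B$, $w\in W$, contains a closed basic form of type $(1,1)$.
\end{defi}

The second theorem of \cite{IK} is proved there with Morgan's mixed Hodge diagrams \cite{Mor}. We read it off directly from the model.

\begin{thm}[Ishida--Kasuya; see also Theorem \ref{thm:mhs}]\label{thm:second}
If $\F_H$ is fundamental and has a transverse K\"ahler structure, then $H^*(M,\R)$ carries a mixed Hodge structure in which $H^1$ has only the types $(1,0)$, $(0,1)$, $(1,1)$, and $H^2$ has only the types $(2,0)$, $(1,1)$, $(0,2)$, $(2,1)$, $(1,2)$, $(2,2)$. The complex minimal model of $M$ carries a compatible bigrading.
\end{thm}

\section{Central foliations and horizontal forms}

From now on $\F_H$ has a transverse K\"ahler structure $\omega$, and $\dim_\C M=n+k$. Let $\Omega\supset E\supset\Omega_B$ be the bigraded algebras of all, horizontal and basic complex-valued forms. Brackets of operators are graded commutators. Fix a basis $Z_1,\dots,Z_k$ of the $(1,0)$-part of $\h\otimes\C$. The Lie derivatives $L_{Z_j}$, $L_{\bar Z_j}$ commute with one another and with the contractions $i_{Z_l}$, $i_{\bar Z_l}$, and they preserve bidegrees.

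A connection $W$ is the same thing as a system of invariant $(1,0)$-forms $\theta_1,\dots,\theta_k$ dual to $Z_1,\dots,Z_k$; these forms span $W^{1,0}$.

\begin{lemma}\label{lem:connection}
Connections exist, and $dW\subset\Omega_B$ for each of them. Up to isomorphism, $A^*$ and $B^{*,*}$ do not depend on the connection.
\end{lemma}

\begin{proof}
Take a $T$-invariant Hermitian metric, and write the orthogonal projection of $T^{1,0}M$ onto the span of the $Z_j$ as $\sum\theta_j\otimes Z_j$. The $\theta_j$ form a connection. For any connection, $dw$ is invariant and $i_Xdw=L_Xw-d(w(X))=0$, so $dw$ is basic. If $\theta_j'$ is a second connection, then $\theta_j'-\theta_j$ is a basic $(1,0)$-form. Hence $\theta_j\mapsto\theta_j'$, $\bar\theta_j\mapsto\bar\theta'_j$ identifies the differential algebras.
\end{proof}

Fix a connection. At each point, $W$ is a complement to the horizontal covectors, so the wedge product gives
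\[
\Omega=E\otimes\ext W_\C .
\]
Let $\pr:\Omega\to E$ be the algebra projection that kills $W$. For a linear combination $D$ of $\partial$ and $\bar\partial$, put $D_0=\pr\circ D|_E$. This is a derivation of $E$ that commutes with $L_X$ for $X\in\h$ and equals $D$ on $\Omega_B$. For $\alpha\in E$ we have $i_Xd\alpha=L_X\alpha\in E$, and therefore
\begin{equation}\label{eq:split}
\begin{aligned}
d\alpha&=d_0\alpha+\sum_j\theta_j\wedge L_{Z_j}\alpha+\sum_j\bar\theta_j\wedge L_{\bar Z_j}\alpha,\\
\bar\partial\alpha&=\bar\partial_0\alpha+\sum_j\bar\theta_j\wedge L_{\bar Z_j}\alpha .
\end{aligned}
\end{equation}

The metric $\omega$ on $TM/T\F_H$ defines a complex linear Hodge star $*$ on $E$. Put $\chi=\prod_j(\sqrt{-1}\,\theta_j\wedge\bar\theta_j)$ and give $E$ the inner product $(\alpha,\beta)=\int_M\alpha\wedge*\bar\beta\wedge\chi$.

\begin{lemma}\label{lem:adjoint}
The formal adjoints on $E$ are
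\[
L_{Z_j}^*=-L_{\bar Z_j},\qquad \partial_0^*=-*\bar\partial_0*,\qquad \bar\partial_0^*=-*\partial_0* .
\]
\end{lemma}

\begin{proof}
The group $H$ preserves $*$ and $\chi$, so $L_X$ is skew-adjoint for $X\in\h$. This gives the first formula. Let $\gamma\in E$ have degree $2n-1$. Since $dW\subset E$ and $E$ vanishes in degree $2n+1$, we have $\gamma\wedge d\chi=0$. Thus $d_0\gamma\wedge\chi=d(\gamma\wedge\chi)$ has integral zero. Taking $\gamma=\alpha\wedge*\bar\beta$ gives $d_0^*=-*d_0*$ as usual. Now separate bidegrees.
\end{proof}

In particular, these adjoints commute with the $L_X$ and preserve $\Omega_B$. Locally, basic forms are the forms on a K\"ahler manifold, the local leaf space, and $\partial_0^*$, $\bar\partial_0^*$ act on them as the ordinary codifferentials. The K\"ahler identities are local \cite[Section 6.1]{V}, so on $\Omega_B$ we have
\begin{equation}\label{eq:kahler}
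[\partial,\bar\partial_0^*]=[\bar\partial,\partial_0^*]=0,\qquad
[\partial,\partial_0^*]=[\bar\partial,\bar\partial_0^*].
\end{equation}

\section{Models for transverse K\"ahler central foliations}

We treat both models together. Put $d^c=\sqrt{-1}(\bar\partial-\partial)$, and let
\[
(\delta,\ep)=(d,d^c)\qquad\text{or}\qquad(\delta,\ep)=(\bar\partial,\partial).
\]
In either case $[\delta,\ep]=0$, and \eqref{eq:kahler} gives
\begin{equation}\label{eq:pair}
[\ep,\delta_0^*]=0,\qquad[\delta,\delta_0^*]=[\ep,\ep_0^*]\qquad\text{on }\Omega_B .
\end{equation}
Let $H_\delta$ be the cohomology of $(\Omega_B,\delta)$, and put
\[
K=\Omega_B\cap\ker\ep,\qquad I=\ep\,\Omega_B .
\]
Then $K$ is an algebra, $I$ is an ideal of $K$, and both are stable under $\delta$.

\subsection{Harmonic forms}
We use the Hodge theorem in the following form \cite[Chapter IV, Theorem 4.12]{We}. Let $P$ be a formally self-adjoint elliptic differential operator on the space $\Gamma$ of smooth sections of a Hermitian vector bundle over a compact manifold. Then $\ker P$ is finite-dimensional and $\Gamma=\ker P\oplus P\Gamma$.

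Define an operator on $E$ by
\[
\Box=[\delta_0,\delta_0^*]-\sum_jL_{Z_j}L_{\bar Z_j},\qquad \Harm=\ker\Box .
\]

\begin{lemma}\label{lem:hodge}
\begin{enumerate}
\item The forms in $\Harm$ are basic, and
\[
\Omega_B\cap\ker\delta=\Harm\oplus\delta\,\Omega_B,\qquad K=\Harm\oplus I .
\]
\item $\Box$ induces linear automorphisms of $I$ and of $E/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The principal symbol of $\Box$ at a real covector $\xi$ is the scalar
$c\,|\pr\xi|^2+\sum_j|\xi(Z_j)|^2$, with $c=1$ for $d$ and $c=1/2$ for $\bar\partial$. So $\Box$ is elliptic. By Lemma \ref{lem:adjoint} it is self-adjoint, and
\[
(\Box\alpha,\alpha)=\|\delta_0\alpha\|^2+\|\delta_0^*\alpha\|^2+\frac12\sum_j\bigl(\|L_{Z_j}\alpha\|^2+\|L_{\bar Z_j}\alpha\|^2\bigr).
\]
Hence the forms in $\Harm$ are basic and $\delta$-closed. They are $\ep$-closed as well, because $\Box=[\ep,\ep_0^*]$ on $\Omega_B$ by \eqref{eq:pair}.

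The Hodge theorem gives $E=\Harm\oplus\Box E$. Let $\pi$ be the projection to $\Harm$. Let $G$ be zero on $\Harm$ and the inverse of $\Box$ on $\Box E$, so that
\begin{equation}\label{eq:green}
\Box G=G\Box=1-\pi .
\end{equation}
The $L_X$ commute with $\Box$, hence with $G$. So $G$ preserves $\Omega_B$, and $\Omega_B=\Harm\oplus\Box\Omega_B$. On $\Omega_B$ we have $\Box=[\delta,\delta_0^*]=[\ep,\ep_0^*]$. There $\delta$ and $\ep$ commute with $\Box$, hence with $\pi$ and $G$; in particular $\pi\delta=\pi\ep=0$. If $\alpha\in\Omega_B$ is $\delta$-closed, then \eqref{eq:green} reads $\alpha=\pi\alpha+\delta\delta_0^*G\alpha$, and likewise for $\ep$. This proves (1).

Finally, $\Box$ and $G$ preserve $K$ and $I$, while $\pi I=0$ and $\pi E\subset K$. So (2) follows from \eqref{eq:green}.
\end{proof}

Define $\rho:K\to H_\delta$ by $\rho(\alpha)=[\pi\alpha]_B$. By Lemma \ref{lem:hodge}(1), $\rho$ is surjective with kernel $I$, and
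\begin{equation}\label{eq:rho}
\rho(\alpha)=[\alpha]_B\qquad\text{if }\alpha\in K\text{ and }\delta\alpha=0 .
\end{equation}
Thus $\rho\delta=0$. Also $\rho$ is multiplicative: since $I$ is an ideal, it is enough to check this on two elements of $\Harm$, and then \eqref{eq:rho} applies to their product.

\begin{lemma}\label{lem:normal}
There is a connection with $\partial\bar\partial W=0$.
\end{lemma}

\begin{proof}
Start with any connection and apply Lemma \ref{lem:hodge} with $\delta=\bar\partial$. We can write the basic $(1,1)$-form $\bar\partial\theta_j$ as $\eta_j+\bar\partial\beta_j$, where $\eta_j\in\Harm$ and $\beta_j$ is basic of type $(1,0)$. The forms $\theta_j-\beta_j$ are again a connection, and $\partial\bar\partial(\theta_j-\beta_j)=\partial\eta_j=0$. Their conjugates are then killed by $\partial\bar\partial$ too.
\end{proof}

\subsection{The homotopy}
Define an operator $S=S_1+S_2$ of degree $-1$ on $\Omega$ by
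\[
S_1(\alpha\wedge u)=(\delta_0^*\alpha)\wedge u\quad(\alpha\in E,\ u\in\ext W_\C),
\qquad
S_2=-\sum_jL_{Z_j}\,i_{\bar Z_j}.
\]

\begin{prop}\label{prop:homotopy}
On $\Omega=E\otimes\ext W_\C$ we have
\[
\delta S+S\delta=\Box\otimes1+N,
\]
where $N$ maps $E\otimes\ext^rW_\C$ to $E\otimes\ext^{r-1}W_\C$ for every $r$.
\end{prop}

\begin{proof}
Taking the part of bidegree $(0,0)$ in Cartan's formula $[d,i_{\bar Z_j}]=L_{\bar Z_j}$ gives $[\bar\partial,i_{\bar Z_j}]=L_{\bar Z_j}$. So for both choices of $\delta$,
\[
[\delta,S_2]=-\sum_jL_{Z_j}L_{\bar Z_j}.
\]
This operator acts only on the factor $E$, because $W$ is invariant.

The operator $S_1$ commutes with the $L_X$ and anticommutes with left multiplication by elements of $W$. Hence, for $\alpha\in E$, the sums in \eqref{eq:split} cancel in $[\delta,S_1]\alpha$, leaving $[\delta_0,\delta_0^*]\alpha$. Now let $\alpha\in E$ have degree $m$ and let $u\in\ext^rW_\C$. Since $S_1$ commutes with right multiplication by $u$, the Leibniz rule gives
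\[
[\delta,S_1](\alpha\wedge u)=([\delta_0,\delta_0^*]\alpha)\wedge u
+(-1)^m\bigl(S_1(\alpha\wedge\delta u)-S_1\alpha\wedge\delta u\bigr).
\]
The last term lies in $E\otimes\ext^{r-1}W_\C$, because $\delta W\subset E$.
\end{proof}

\subsection{The models}
Choose $W$ as in Lemma \ref{lem:normal}, and form $\Box$, $\rho$ and $S$ with this connection. Then $\ep\delta W=0$, so $\delta W\subset K$ and
\[
C=K\otimes\ext W_\C
\]
is a sub-DGA of $(\Omega,\delta)$. Give $H_\delta\otimes\ext W_\C$ the differential that is zero on $H_\delta$ and sends $w$ to $[\delta w]_B$. By \eqref{eq:rho}, the surjection $\rho\otimes1:C\to H_\delta\otimes\ext W_\C$ is a homomorphism of DGAs.

\begin{thm}\label{thm:roof}
The inclusion and the surjection
\[
(\Omega,\delta)\longleftarrow C\xrightarrow{\ \rho\otimes1\ }H_\delta\otimes\ext W_\C
\]
are quasi-isomorphisms.
\end{thm}

\begin{proof}
By the long exact cohomology sequences, it suffices to show that the complexes
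\[
\Omega/C=(E/K)\otimes\ext W_\C\qquad\text{and}\qquad\ker(\rho\otimes1)=I\otimes\ext W_\C
\]
are acyclic. The operator $S_2$ vanishes on $C$, whose elements are invariant. The operator $\delta_0^*$ preserves $K$ and $I$, since it anticommutes with $\ep$ on $\Omega_B$. Therefore $S$ acts on both complexes, and so do $\Box\otimes1$ and $N$.

On each complex $\Box\otimes1$ is invertible by Lemma \ref{lem:hodge}(2), and $(\Box\otimes1)^{-1}N$ is nilpotent because it lowers the degree in $W$. By Proposition \ref{prop:homotopy}, $\delta S+S\delta$ is an automorphism of the complex. It also induces zero on cohomology, so the cohomology vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:connection} we may use the connection just chosen. For $\delta=d$, the operators $d^c$ and $\Box$ are real. So both arrows of Theorem \ref{thm:roof} commute with conjugation, and their real parts give (1). For $\delta=\bar\partial$, the algebra $C$ is bigraded and both arrows preserve bidegrees, which gives (2).
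\end{proof}

\section{Mixed Hodge structures}

Call a decomposition $V_\C=\bigoplus V_{p,q}$ of the complexification of a real vector space \emph{real} if $\overline{V_{p,q}}=V_{q,p}$. Filtering increasingly by $p+q$ and decreasingly by $p$ then defines a mixed Hodge structure, split over $\R$, whose canonical bigrading is the given one. We say that elements of $V_{p,q}$ have \emph{type} $(p,q)$.

We use the following standard facts on a DGA $A$ over $\R$ or $\C$ with one-dimensional $H^0$; see \cite{Sul}, \cite{GM} and \cite[Sections 12 and 14]{FHT}.
\begin{enumerate}
\item[(a)] A minimal model of $A$ is built from the ground field by repeatedly enlarging a map $\psi:\mathcal N\to A$. Each step adjoins generators of some degree $r\ge1$, which form a copy of $\operatorname{coker}H^r(\psi)$ or of $\ker H^{r+1}(\psi)$. The values of $d$ and $\psi$ on them are given by arbitrary linear lifts of classes to cocycles and of coboundaries to primitives. The steps with $r=1$ produce the $1$-minimal model.
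\item[(b)] Any two minimal models, or $1$-minimal models, of $A$ are related by an isomorphism compatible with their maps to $H^*(A)$.
\item[(c)] A map from a minimal DGA to $A$ lifts through any surjective quasi-isomorphism onto $A$.
\end{enumerate}

The following statement contains Theorem \ref{thm:second} and its precise form \cite[Theorem 5.6]{IK}.

\begin{thm}\label{thm:mhs}
Suppose that $\F_H$ is fundamental and has a transverse K\"ahler structure. Let $\phi:\M\to(\Omega,d)$ be a minimal model or a $1$-minimal model.
\begin{enumerate}
\item There are real decompositions $H^r(M,\C)=\bigoplus H^r_{p,q}$. For $r=1,2$, only the types listed in Theorem \ref{thm:second} occur.
\item For some real structure on $\M$ there is a real decomposition $\M=\bigoplus_{p,q\ge0}\M_{p,q}$ with $\M_{0,0}=\M^0=\C$. The product adds types and the differential preserves them.
\item $\phi^*$ maps $H^r(\M_{p,q})$ into $H^r_{p,q}$.
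\end{enumerate}
\end{thm}

\begin{proof}
Take $\delta=d$. On $\Omega_B$ we have $\Box=2[\bar\partial,\bar\partial_0^*]$ by \eqref{eq:kahler}, so $\pi$ preserves the bidegree of basic forms. Hence $H^*_B(M)\otimes\C$ is the direct sum, over $(p,q)$, of the spaces of classes of closed basic $(p,q)$-forms. This decomposition is real and multiplicative. Extend it to $A^*\otimes\C$ by giving $W_\C$ the type $(1,1)$. Since $\F_H$ is fundamental, the differential preserves types. The cohomology therefore inherits a real decomposition, which we transport to $H^*(M,\C)$ by Theorem \ref{thm:roof}. The types in (1) are those of
\[
A^1=H^1_B(M)\oplus W,\qquad A^2=H^2_B(M)\oplus\bigl(H^1_B(M)\otimes W\bigr)\oplus\ext^2W .
\]

Now apply (a) to $A^*\otimes\C$, keeping track of types as in \cite{DGMS,Mor}. If $\psi$ respects types and conjugation, then the kernel and cokernel in (a) have real decompositions. Choose each lift type by type, and average it with its conjugate. The enlarged map again respects types and conjugation. In positive degrees, all types in $A^*\otimes\C$ satisfy $p,q\ge0$ and $(p,q)\ne(0,0)$, so by induction the same holds for all generators. We obtain a minimal model, or a $1$-minimal model, $\psi:\M\to A^*\otimes\C$ that satisfies (2) and preserves types.

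By (c), $\psi$ lifts through $\rho\otimes1$ to a map $\M\to C\subset\Omega$, which satisfies (3). By (b), the conclusions hold for every $\phi$.
\end{proof}

\end{document}
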